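\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ad}{\mathrm{ad}}
\renewcommand{\b}[1]{{\mathbf{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Isospectral Ternary Lattices: A Short Proof]{A Short Proof that Isospectral Definite Ternary $\F_q[t]$-Lattices Are Isometric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that two definite ternary quadratic lattices over $\F_q[t]$, $q$ odd, with the same representation numbers are isometric. Bureau and Morales proved this assuming, in one case, a lower bound for $q$ in terms of the successive minima. Our argument needs no such bound.
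\end{abstract}

\maketitle

\section{Introduction}

Schiemann \cite{S97} showed, with the help of a computer, that a positive definite ternary $\Z$-lattice can be recovered from its theta series. In rank four this is false \cite{S90}. Bureau and Morales \cite{BM} studied the same question over $\F_q[t]$, $q$ odd. They proved that definite ternary lattices with the same representation numbers are isometric, provided that
\[
q>2+\max\{\mu_3-\mu_2,\ \mu_2-\mu_1\}
\]
in the case where the successive minima $\mu_1<\mu_2<\mu_3$ alternate in parity. (The abstract of Bureau's earlier thesis \cite{B} announces the result without this proviso; we have not seen the thesis itself.) The proof in \cite{BM} uses the genus, Weil's local invariants, Hasse's bound and a separate theorem on binary forms \cite{BM2}. The condition on $q$ arises when a monomial is extracted from a large determinant in several variables.

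Here we prove the theorem for every odd $q$ (Theorems \ref{T:distinct} and \ref{T:equal}). We keep the outline of \cite{BM}: the minima, the determinant and the representation numbers of the adjoint are recovered first (Sections \ref{S:minima}--\ref{S:adjoint}), and reduced Gram matrices are compared afterwards (Section \ref{S:equivalence}). We also take from \cite{BM} the idea of composing the form with a linear map $\lambda:\F_q[t]\to\F_q$ and varying the top coefficient of $\lambda$. The main new point is Proposition \ref{P:key}, where a suitable $\lambda$ is built one degree at a time by Gram--Schmidt orthogonalization. At each step at most two values must be avoided, so $q\ge3$ is enough. This replaces the large determinant and the theorem on binary forms, and it settles all configurations of distinct minima together. When two minima agree, we finish by unique factorization. Apart from textbook facts, such as Witt's theorems and Poisson summation, we quote only the existence of reduced bases.

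\section{Notation and terminology}

We use the following symbols.
\begin{itemize}
\item[$k$ :] The field $\F_q$, where $q$ is odd.
\item[$A$ :] The ring $k[t]$, with the convention $\deg 0=-\infty$.
\item[$A_m$ :] The space of polynomials of degree at most $m$.
\item[$K_\infty$ :] The field $k((1/t))$, to which the degree extends.
\item[$\chi$ :] A fixed nontrivial additive character of $k$.
\end{itemize}

By a \emph{lattice} we mean a free $A$-module $L$ of rank $3$ with a symmetric bilinear form $B:L\times L\to A$ such that $Q(\b x)=B(\b x,\b x)$ is \emph{definite}, that is, anisotropic on $V=K_\infty\otimes L$. Integrality is no restriction, since two forms with values in $k(t)$ can be multiplied by a common denominator. Objects attached to a second lattice $L'$ carry a prime.

\begin{definition}
Subsets $X\subset L$ and $X'\subset L'$ are \emph{isospectral} if each $h\in A$ is taken as many times by $Q$ on $X$ as by $Q'$ on $X'$.
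\end{definition}

By \cite{D} (see also \cite{G}), every lattice has a \emph{reduced} basis $\b v_1,\b v_2,\b v_3$, meaning that its Gram matrix satisfies
\[
S=\begin{bmatrix}a&b&e\\ b&c&f\\ e&f&g\end{bmatrix},\qquad
\begin{gathered}
\deg a\le\deg c\le\deg g,\\
\deg b,\ \deg e<\deg a,\qquad \deg f<\deg c.
\end{gathered}
\]
Let $\alpha_it^{\mu_i}$ be the leading term of $Q(\b v_i)$ and let $D=\det S$. The $\mu_i$ are the \emph{successive minima}. We recall some standard consequences of reduction.

Each principal minor of $S$ has the same leading term as the product of its diagonal entries. Elements of $K_\infty$ with leading term $1$ are squares, so orthogonalization gives
\begin{equation}\label{E:V}
V\simeq\langle\alpha_1t^{\mu_1},\alpha_2t^{\mu_2},\alpha_3t^{\mu_3}\rangle .
\end{equation}
Hence the $\alpha_i$ for which $\mu_i$ has a given parity define an anisotropic diagonal form over $k$. In particular, the three minima are not all of the same parity. It also follows that leading terms cannot cancel in $Q$, so that for $\b x=\sum x_i\b v_i$ and $\b y$ in $V$ we have
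\begin{equation}\label{E:deg}
\begin{aligned}
\deg Q(\b x)&=\max_i\,(2\deg x_i+\mu_i),\\
2\deg B(\b x,\b y)&\le\deg Q(\b x)+\deg Q(\b y).
\end{aligned}
\end{equation}
Since $\deg B(\b v_j,\b v_i)<\mu_j$ for $j<i$, we get
\begin{equation}\label{E:small}
\deg B(\b w,\b v_i)<\deg Q(\b w)\qquad\text{for } 0\ne\b w\in\sum_{j<i}A\b v_j .
\end{equation}

By \eqref{E:deg}, $L_m=\{\b x\in L:\deg Q(\b x)\le m\}$ is a finite-dimensional $k$-space. The vectors $t^{(m-\mu_i)/2}\b v_i$ with $\mu_i\le m$ and $\mu_i\equiv m\pmod 2$ give a basis of $L_m/L_{m-1}$. The coefficient of $t^m$ in $Q$ induces on this quotient the diagonal form with the corresponding entries $\alpha_i$, which we call the \emph{leading form} in degree $m$. For a submodule $M\subset L$ we put $M_m=M\cap L_m$.

\section{The successive minima}\label{S:minima}

The following observation is used in \cite[\S6]{BM}, where it is derived from a theorem of Carlitz.

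\begin{lemma}\label{L:gauss}
Let $W\subset L$ and $W'\subset L'$ be isospectral finite-dimensional $k$-subspaces and let $\lambda:A\to k$ be $k$-linear. Then $(W,\lambda Q)\simeq(W',\lambda Q')$.
\end{lemma}

\begin{proof}
The two spaces have the same dimension $n$. Diagonalize $\lambda Q$ on $W$, with nonzero entries $c_1,\dots,c_r$. If $\eta$ is the quadratic character of $k$ and $G=\sum_{x\in k}\chi(x^2)$, then
\[
\sum_{\b w\in W}\chi(\lambda Q(\b w))=q^{n-r}\eta(c_1\cdots c_r)G^r .
\]
The left side is the same for $W'$. As $|G|=\sqrt q$, it determines $r$ and $\eta(c_1\cdots c_r)$, which together with $n$ classify the form.
\end{proof}

\begin{definition}
Reduced bases of $L$ and $L'$ are \emph{matched} if $\mu_i=\mu_i'$ and $\alpha_i=\alpha_i'$ for all $i$.
\end{definition}

\begin{proposition}\label{P:minima}
Isospectral lattices have matched bases with $a=a'$. If $\mu_1<\mu_2$, then $a=a'$ holds for all matched bases.
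\end{proposition}

\begin{proof}
Apply Lemma \ref{L:gauss} to $L_m$, $L'_m$ and the coefficient of $t^m$: the leading forms of $L$ and $L'$ are isometric in each degree. The leading form in degree $m$ is the orthogonal sum of the one in degree $m-2$ and of $\langle\alpha_i:\mu_i=m\rangle$. By Witt cancellation,
\[
\langle\alpha_i:\mu_i=m\rangle\simeq\langle\alpha'_i:\mu'_i=m\rangle\qquad\text{for all } m,
\]
and in particular $\mu_i=\mu_i'$. The basis of $L'$ stays reduced when the $\b v_i'$ with $\mu_i=m$ are replaced by any basis of their $k$-span that is orthogonal for the leading form. So we can arrange that $\alpha_i=\alpha_i'$.

Given matched bases, choose $\b x\in L'_{\mu_1}$ with $Q'(\b x)=a$. If $\mu_1<\mu_2$, then $\b x\in k\b v_1'$, and leading coefficients give $\b x=\pm\b v_1'$. If $\mu_1=\mu_2$, Witt's theorem provides an isometry of the leading form on $k\b v_1'+k\b v_2'$ taking $\b v_1'$ to $\b x$, and we replace $\b v_1',\b v_2'$ by their images.
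\end{proof}

From now on, $L$ and $L'$ are isospectral lattices with matched bases.

\section{The determinant}\label{S:det}

\begin{proposition}\label{P:det}
We have $D=D'$.
\end{proposition}

\begin{proof}
Both have leading coefficient $\alpha_1\alpha_2\alpha_3$, so it suffices to compare their valuations at an irreducible $\pi\in A$. Take $n>v_\pi(DD')$ and a linear map $\lambda:A\to k$ vanishing on $\pi^nA$ but not on $\pi^{n-1}A$. The largest ideal in $\ker\lambda$ is $\pi^nA$, so the radical of $\lambda B$ on $L$ is $\{\b x:B(\b x,L)\subset\pi^nA\}$. By the Smith normal form of $S$, its codimension is
\[
(3n-v_\pi(D))\deg\pi .
\]
For large $m$ the space $L_m$ maps onto $L/\pi^nL$, and this codimension is then the rank of $\lambda Q$ on $L_m$. By Lemma \ref{L:gauss} it is the same for $L'$.
\end{proof}

\section{The adjoint form}\label{S:adjoint}

The \emph{adjoint} $L^\ad$ is the module $L^\sharp=\{\b x\in V:B(\b x,L)\subset A\}$ with the form $DQ$. Its Gram matrix in the dual basis, taken in reverse order, is
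\[
S^\ad=\begin{bmatrix}
ac-b^2&be-af&bf-ce\\
be-af&ag-e^2&ef-bg\\
bf-ce&ef-bg&cg-f^2
\end{bmatrix}.
\]
The diagonal entries have the leading terms of $ac$, $ag$, $cg$. Inspection of the other entries shows that this basis is reduced, with minima $\mu_1+\mu_2$, $\mu_1+\mu_3$, $\mu_2+\mu_3$. Thus the bases of $L^\ad$ and $L'^{\,\ad}$ are again matched.

The next result is \cite[Theorem 5.3]{BM}. We also use Poisson summation, but no Fourier transform has to be computed.

\begin{theorem}\label{T:adjoint}
The lattices $L^\ad$ and $L'^{\,\ad}$ are isospectral.
\end{theorem}

\begin{proof}
By \eqref{E:V} we may regard $L$ and $L'$ as lattices in the same quadratic space $V$. Put $\psi(\sum u_jt^j)=\chi(u_{-1})$. The pairing $\psi(B(\b x,\b y))$ identifies $V$ with its Pontryagin dual, and $L^\sharp$ is the annihilator of $L$. Fix a Haar measure on $V$.

For $h\in A$, let $\varphi$ be the characteristic function of the set of $\b x\in V$ with $\deg(DQ(\b x)-h)<0$. This set is open and, by \eqref{E:deg}, compact. Poisson summation gives
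\[
|\{\b x\in L^\sharp:DQ(\b x)=h\}|=\sum_{\b x\in L^\sharp}\varphi(\b x)=C\sum_{\b x\in L}\hat\varphi(\b x),
\]
where $C>0$ does not depend on $h$. Since $D=D'$, the same formula holds for $L'$, with the same $\varphi$ and a constant $C'$. Now $\varphi$ is invariant under the orthogonal group of $V$, hence so is $\hat\varphi$. By Witt's theorem and anisotropy, $\hat\varphi(\b x)$ depends only on $Q(\b x)$. The sums of $\hat\varphi$ over $L$ and over $L'$ are therefore equal. For $h=0$ the left side is $1$ for both lattices, so $C=C'$.
\end{proof}

\section{Equivalence}\label{S:equivalence}

We need two lemmas. The first is a version of \cite[Lemma 6.8]{BM}, proved there with Hasse's bound. The second isolates an argument from the proof of \cite[Theorem 6.5]{BM}.

\begin{lemma}\label{L:quadratics}
Let $F,F'\in k[X]$ have degree $2$ and the same leading coefficient. If $F(x)\in F'(x)k^{\times2}$ for all $x\in k$, then $F=F'$.
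\end{lemma}

\begin{proof}
Otherwise the $(q-1)/2$ polynomials $F-sF'$ with $s\in k^{\times2}$ are all nonzero, so they have at most $q-1$ roots altogether. But every $x\in k$ is a root of one of them.
\end{proof}

\begin{lemma}\label{L:coset}
Let $M=\sum_{j<i}A\b v_j$ and $m=\mu_i$. Suppose that $L_m=M_{m-1}\oplus k\b v_i$. Then for $n<m$,
\[
\{\b x\in L:\deg(Q(\b x)-Q(\b v_i))\le n\}=\pm\b v_i+M_n .
\]
\end{lemma}

\begin{proof}
Both sides lie in $L_m$. Let $\b x=z\b v_i+\b w$ with $z\in k$ and $\b w\in M_{m-1}$. If $z^2\ne1$, then $Q(\b x)-Q(\b v_i)$ has degree $m$. If $z=\pm1$, it equals $Q(\b w)\pm2B(\b w,\b v_i)$, which has the degree of $Q(\b w)$ by \eqref{E:small}.
\end{proof}

\begin{proposition}\label{P:key}
Let $i=3$, or let $i=2$ and $\mu_2<\mu_3$. Suppose that $S$ and $S'$ have the same upper left block of size $i-1$ and that
\[
\deg(Q(\b v_i)-Q'(\b v_i'))<\mu_1 .
\]
Then $Q(\b v_i)=Q'(\b v_i')$.
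\end{proposition}

\begin{proof}
Identify $\b v_j$ with $\b v_j'$ for $j<i$, and let $M$ be the $A$-span of these vectors. With $m=\mu_i$ we have $L_m=M_m\oplus k\b v_i$ and $L'_m=M_m\oplus k\b v_i'$. If $M_m=M_{m-1}$, then a vector of $L$ representing $Q'(\b v_i')$ must be $\pm\b v_i$, by Lemma \ref{L:coset} with $n=\mu_1-1$, and we are done.

So let $M_m\ne M_{m-1}$. Then $\dim M_j/M_{j-1}\le1$ for all $j$. This is clear if $i=2$. If $i=3$, one of $\mu_1,\mu_2$ has the parity of $\mu_3$, so the other does not.

Suppose that $Q(\b v_i)\ne Q'(\b v_i')$. For $j=\mu_1-1,\dots,m-1$ we construct a linear map $\lambda:A_j\to k$ and vectors $\b u\in\b v_i+M_j$, $\b u'\in\b v_i'+M_j$ such that
\begin{enumerate}
\item[(a)] $\lambda B$ is nondegenerate on $M_j$;
\item[(b)] $\lambda B(\b u,M_j)=\lambda B'(\b u',M_j)=0$;
\item[(c)] $\Delta:=\lambda(Q(\b u)-Q'(\b u'))\ne0$.
\end{enumerate}
All the polynomials to which $\lambda$ is applied here lie in $A_j$, by \eqref{E:deg}, \eqref{E:small} and the hypothesis. For $j=\mu_1-1$ we have $M_j=0$, and we take any $\lambda$ that does not vanish at $Q(\b v_i)-Q'(\b v_i')$.

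Let $\mu_1\le j\le m$, and let $\lambda,\b u,\b u',\Delta$ be given for $j-1$. Extend $\lambda$ by $\lambda(t^j)=x$, where $x\in k$ is still to be chosen. If $M_j=M_{j-1}$, any $x$ will do. Otherwise write $M_j=M_{j-1}\oplus k\b w$. By \eqref{E:deg} we have $B(\b w,M_{j-1})\subset A_{j-1}$, so by (a) we can choose $\b w$, independently of $x$, with $\lambda B(\b w,M_{j-1})=0$. Put
\[
y=\lambda Q(\b w),\quad r=\lambda B(\b w,\b u),\quad r'=\lambda B'(\b w,\b u'),\quad P=y\Delta-r^2+r'^2 .
\]
By \eqref{E:deg} and \eqref{E:small}, $r$ and $r'$ do not depend on $x$. Since $\deg Q(\b w)=j$ and $\Delta\ne0$, both $y$ and $P$ are polynomials of degree exactly $1$ in $x$.

If $j<m$, choose $x$ with $yP\ne0$, which is possible because $q\ge3$. Replace $\b u$ and $\b u'$ by $\b u-(r/y)\b w$ and $\b u'-(r'/y)\b w$. Then (a) and (b) hold for $j$, and $\Delta$ becomes $P/y\ne0$. This completes the construction.

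At $j=m$ we leave $x$ free. The spaces $(L_m,\lambda Q)$ and $(L_m',\lambda Q')$ are orthogonal sums of the same nondegenerate space $M_{m-1}$ with the planes $k\b w+k\b u$ and $k\b w+k\b u'$. These planes have determinants
\[
F=y\,\lambda Q(\b u)-r^2\qquad\text{and}\qquad F'=y\,\lambda Q'(\b u')-r'^2 .
\]
As $Q(\b u)$ and $Q'(\b u')$ have leading term $\alpha_it^m$, the polynomials $F$ and $F'$ have degree $2$ in $x$ and the same leading coefficient. By Lemma \ref{L:gauss}, $F(x)\in F'(x)k^{\times2}$ for all $x\in k$, so $F=F'$ by Lemma \ref{L:quadratics}. But $F-F'=P\ne0$, a contradiction.
\end{proof}

\begin{corollary}\label{C:binary}
If $\mu_2<\mu_3$ and $a=a'$, then $c=c'$ and $b=\pm b'$.
\end{corollary}

\begin{proof}
The adjoints are isospectral and their first two minima are distinct, so $ac-b^2=ac'-b'^2$ by Proposition \ref{P:minima}. Since $\deg(b^2-b'^2)<2\mu_1$, we get $\deg(c-c')<\mu_1$. Proposition \ref{P:key} gives $c=c'$, and then $b^2=b'^2$.
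\end{proof}

\subsubsection*{The case $\mu_1<\mu_2<\mu_3$}

\begin{theorem}\label{T:distinct}
For every odd $q$, isospectral definite ternary lattices with distinct successive minima are isometric.
\end{theorem}

\begin{proof}
By Proposition \ref{P:minima} and Corollary \ref{C:binary} we have $a=a'$, $c=c'$ and, after changing the sign of $\b v_2'$ if necessary, $b=b'$. The adjoints also have distinct minima, so their second diagonal entries agree too: $ag-e^2=ag'-e'^2$. Hence $\deg(g-g')<\mu_1$, and $g=g'$ by Proposition \ref{P:key}.

Thus $S$ and $S'$ have the same diagonal. This conclusion applies equally to the adjoints, and gives $e^2=e'^2$ and $f^2=f'^2$. Changing the sign of $\b v_3'$ if necessary, we may assume $e=e'$. If $f=f'$, then $S=S'$. Otherwise $f'=-f\ne0$, and $0=D-D'=4bef$ forces $b=0$ or $e=0$. We obtain $S=S'$ by negating $\b v_2'$ in the first case and $\b v_3'$ in the second.
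\end{proof}

\subsubsection*{The case $\mu_1=\mu_2$ or $\mu_2=\mu_3$}

\begin{theorem}\label{T:equal}
For every odd $q$, isospectral definite ternary lattices with two equal successive minima are isometric.
\end{theorem}

\begin{proof}
If $\mu_2=\mu_3$, then the first two minima of the adjoints are equal, and since $D=D'$ an isometry of the adjoints dualizes to an isometry $L\simeq L'$. So we may assume $\mu_1=\mu_2$. Then $\mu_3$ is larger and has the other parity.

By Proposition \ref{P:minima} and Corollary \ref{C:binary} we can take $(a,b,c)=(a',b',c')$. In the formula
\[
D=(ac-b^2)g-(af^2-2bef+ce^2),
\]
the first bracket has degree $2\mu_1$ and the second has degree less than $3\mu_1$. So $D=D'$ gives $\deg(g-g')<\mu_1$, and $g=g'$ by Proposition \ref{P:key}.

Identify $U=k\b v_1+k\b v_2$ with $k\b v_1'+k\b v_2'$. By Lemma \ref{L:coset} with $n=\mu_1$, the sets $\pm\b v_3+U$ and $\pm\b v_3'+U$ are isospectral. Multiplying by scalars and adding the common subspace $U$, we see that $W=U\oplus k\b v_3$ and $W'=U\oplus k\b v_3'$ are isospectral.

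Let $E=\F_{q^2}$, and let a bar denote conjugation over $k$, applied to polynomials coefficientwise. All anisotropic planes over $k$ are isometric, so we can identify $U$ with $E$ in such a way that the leading form is $2w\bar w$. For $w\in E$ and $z\in k$ we then have
\[
Q(w+z\b v_3)=\gamma w^2+2pw\bar w+\bar\gamma\bar w^2+2z(\beta w+\bar\beta\bar w)+gz^2,
\]
where $p\in A$ is monic of degree $\mu_1$ and $\beta,\gamma\in E[t]$ have degree less than $\mu_1$. The formula for $Q'$ is the same, with some $\beta'$ in place of $\beta$. It suffices to find $\zeta\in E$ with $\zeta\bar\zeta=1$ and
\begin{equation}\label{E:goal}
(\beta',\gamma)=(\zeta\beta,\zeta^2\gamma)\qquad\text{or}\qquad(\beta',\gamma)=(\zeta\bar\beta,\zeta^2\bar\gamma).
\end{equation}
Indeed, the substitution $w\mapsto\zeta w$, respectively $w\mapsto\bar\zeta\bar w$, is then a change of basis over $k$ taking $S$ to $S'$.

Replace each power $t^j$ by an indeterminate $X_j$, so that $p,g,\beta,\beta',\gamma$ become linear forms. This does not affect the linear relations \eqref{E:goal}. \emph{For the rest of the proof, products are taken in $E[X_0,\dots,X_{\mu_3}]$.} In the coordinates $(w,\bar w,z)$, the determinant of $\lambda Q$ on $W$ is the value at $X_j=\lambda(t^j)$ of
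\[
\det\begin{bmatrix}\gamma&p&\beta\\ p&\bar\gamma&\bar\beta\\ \beta&\bar\beta&g\end{bmatrix}=gN+H,\qquad
\begin{aligned}
N&=\gamma\bar\gamma-p^2,\\
H&=2p\beta\bar\beta-\gamma\bar\beta^2-\bar\gamma\beta^2 .
\end{aligned}
\]
The forms $N$ and $H$ have coefficients in $k$, and $N\ne0$ because $X_{\mu_1}$ occurs in $p$ but not in $\gamma$. The passage to the coordinates $(w,\bar w,z)$ multiplies the determinants on $W$ and $W'$ by the same nonzero constant. So by Lemma \ref{L:gauss}, the values of $gN+H$ and $gN+H'$ at each $k$-point agree up to a factor in $k^{\times2}$.

We claim that $H=H'$. If $q=3$, then $k^{\times2}=\{1\}$, so the cubic form $H-H'$ vanishes at all $k$-points. If $q\ge5$, we use the quintic form $N(H-H')$ instead. The variable $X_{\mu_3}$ occurs only in $g$, so at a $k$-point with $N\ne0$ we can alter this coordinate to make $gN+H=0$. Then $gN+H'=0$ also, and $H=H'$ at that point. Thus the quintic vanishes at all $k$-points. Now a form of degree at most $q$ that vanishes at all $k$-points is zero: its values at the unit vectors show that it contains no pure power, so it has degree less than $q$ in each variable. The claim follows.

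Comparing the coefficients of $X_{\mu_1}$ in $H$ and $H'$, and then the remaining terms, we get
\[
\beta\bar\beta=\beta'\bar\beta'\qquad\text{and}\qquad
\gamma\bar\beta^2+\bar\gamma\beta^2=\gamma\bar\beta'^2+\bar\gamma\beta'^2 .
\]
If $\beta=0$, then $\beta'=0$ and we take $\zeta=1$. Otherwise, by the first equation and unique factorization, $\beta'$ is $\zeta\beta$ or $\zeta\bar\beta$ with $\zeta\bar\zeta=1$. This proves \eqref{E:goal} when $\gamma=0$.

Finally let $\beta\gamma\ne0$. The pairs $(\gamma\bar\beta^2,\bar\gamma\beta^2)$ and $(\gamma\bar\beta'^2,\bar\gamma\beta'^2)$ have the same sum and the same product, so
\[
\bar\gamma\beta'^2=\bar\gamma\beta^2\qquad\text{or}\qquad\bar\gamma\beta'^2=\gamma\bar\beta^2 .
\]
In the first case $\beta'=\pm\beta$, and we take $\zeta=\pm1$. In the second, unique factorization gives $\beta'=\zeta\bar\beta$ for some $\zeta\in E$. Then $\gamma=\zeta^2\bar\gamma$, and $\zeta\bar\zeta=1$ because $\beta\bar\beta=\beta'\bar\beta'$. In both cases \eqref{E:goal} holds.
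\end{proof}

\end{document}
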